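\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hl}{\mathrm{hl}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title[Velichko's questions on function spaces]{Velichko's questions on\\ squares of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54C35, Secondary 03E50, 03E02, 54A25, 46B26}
\keywords{function spaces, hereditarily Lindel\"of, spread, entangled sets, diagonalization, weak topology}

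\begin{abstract}
Velichko proved that if the function space $C_p(X)$ is hereditarily separable, then so is its square. We settle the corresponding questions for the hereditary Lindel\"of property and for the spread. We show that:
\begin{enumerate}
\item In $\ZFC$, there is a space $X$ such that $C_p(X)$ has hereditary Lindel\"of number at most $\aleph_1$, while its square has a discrete subspace of size $\aleph_2$.
\item Under $\CH$, there is a compact space $K$ such that $C_p(K)$ is hereditarily Lindel\"of, while its square has uncountable spread.
\item Under $\CH$, there is a Banach space which is hereditarily Lindel\"of in the weak topology, while its square is not.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Given a Tychonoff space $X$, let $C_p(X)$ be the space of continuous real-valued functions on $X$ with the topology of pointwise convergence. Around 1980, Zenor \cite{Zen80} and Velichko \cite{Vel81} found a duality between the powers of $C_p(X)$ and those of $X$:
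\[
\hd(C_p(X)^\omega)=\sup_{n<\omega}\hl(X^n),\qquad \hl(C_p(X)^\omega)=\sup_{n<\omega}\hd(X^n).
\]
Here $\hd(Y)$ and $\hl(Y)$ are the suprema of the densities and of the Lindel\"of numbers of the subspaces of $Y$. Both are at least as large as the \emph{spread} $s(Y)$, the supremum of the sizes of the discrete subspaces of $Y$.

Velichko also proved that the exponent $\omega$ can be removed from the first formula. In particular, hereditary separability passes from $C_p(X)$ to its square. His work left the following questions open.

\begin{enumerate}
\itemsep0.3em
\item If $C_p(X)$ is hereditarily Lindel\"of, must $C_p(X)^2$ be hereditarily Lindel\"of?
\item If $C_p(X)$ has countable spread, must $C_p(X)^2$ have countable spread?
\item More generally, do the equalities $\hl(C_p(X))=\hl(C_p(X)^2)$ and $s(C_p(X))=s(C_p(X)^2)$ hold for every $X$?
\end{enumerate}

The first two, stated for arbitrary finite powers, are Problems 18 and 19 of Arhangel'skii's list \cite{Arh90}, numbered 1043 and 1044 in \emph{Open Problems in Topology}. They are recalled in the recent paper \cite{Rez26}. All three answers are positive for zero-dimensional $X$, and Arhangel'skii \cite{Arh96} showed that the first two are positive for every $X$ if there are no S-spaces. To our knowledge, no counterexample was known in any model of set theory.

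We first refute both equalities in (3) without additional axioms. A version for larger cardinals is given in Theorem~\ref{thm:1s}.

\begin{maintheorem}\label{thm:1}
There is a Tychonoff space $X$ such that $\hl(C_p(X))\le\aleph_1$ and $C_p(X)^2$ has a discrete subspace of size $\aleph_2$.
\end{maintheorem}

By Arhangel'skii's theorem, the cardinals in Theorem~\ref{thm:1} cannot be lowered in $\ZFC$. They can be lowered under $\CH$, and then the space can be taken compact. Hence questions (1) and (2) are independent of $\ZFC$, even for compact spaces.

\begin{maintheorem}\label{thm:2}
Under $\CH$, there is a compact Hausdorff space $K$ such that $C_p(K)$ is hereditarily Lindel\"of and $C_p(K)^2$ has an uncountable discrete subspace.
\end{maintheorem}

The classical nonseparable Banach space that is hereditarily Lindel\"of in its weak topology is due to Kunen (see \cite{Neg84}), and all its finite powers have the same property. Our space $C(K)$ behaves differently. Following \cite{GJMMP03}, an \emph{$\omega_1$-polyhedron} is a bounded $\omega_1$-sequence of vectors none of which lies in the closed convex hull of the others. Such a sequence is weakly discrete.

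\begin{maintheorem}\label{thm:3}
Under $\CH$, there is a Banach space $E$ which is hereditarily Lindel\"of in its weak topology and such that $E\oplus E$ contains an $\omega_1$-polyhedron. Moreover, the unit ball of $E^*$ has an uncountable weak$^*$ discrete subset.
\end{maintheorem}

Our strategy draws on the theory of entangled sets of reals \cite{AS81,Tod85}, and has a parallel in the construction by Carroy, Levine and Notaro of an $n$-entangled set which is not $(n+1)$-entangled \cite[Theorem 1]{CLN25}. They forbid one type of pairs of $(n+1)$-tuples, show that a function with too few variables must overlook a coordinate and so cannot detect the prohibition, and realize all types of $n$-tuples by diagonalization. In our setting, tuples correspond to circles, and types to maps between circles. We forbid the maps that meet each of three fixed arcs. A function into the plane detects this prohibition, but a real-valued function must overlook one of the arcs (Lemma~\ref{lem:fold}). It then remains to realize enough of the permitted types.

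For Theorems~\ref{thm:2} and~\ref{thm:3} we do this by a diagonalization under $\CH$, whose bookkeeping is that of the Kunen line \cite{JKR76,Neg84}. For Theorem~\ref{thm:1} the types are supplied by a coloring theorem of Shelah \cite{She97}. Generating a topology from a strong coloring is a standard device, for which see \cite{Tod89}. Compact spaces $K$ with $K^n$ hereditarily separable and $K^{n+1}$ of uncountable spread were consistently obtained by Brech and Koszmider \cite{BK11}. Those spaces are zero-dimensional, so they cannot serve here.

Section~\ref{sec:prel} reviews the known results and introduces the systems of maps from which our spaces are built. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:zfc}, \ref{sec:compact} and~\ref{sec:banach}, respectively.

\subsection*{Notation}
Spaces are Tychonoff, scalars are real, and cardinal functions take infinite values. We identify $C_p(X)^2$ with the space of continuous maps $X\to\R^2$. The unit circle of $\R^2$ is denoted by $\T$, and the inner product by $u\cdot v$. If $a$ is a set of $n$ ordinals, then $a(0)<\dots<a(n-1)$ are its elements, and $a<b$ means $\max a<\min b$. A \emph{block sequence} is a family $\langle a_\xi\mid\xi\in I\rangle$ of nonempty finite sets of ordinals, all of the same size, indexed by a set of ordinals, such that $a_\xi<a_\eta$ whenever $\xi<\eta$.

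\section{Preliminaries}\label{sec:prel}

The following known facts indicate what a counterexample has to look like (see \cite[\S II.5]{Arh92} and \cite{Tka14}). Our proofs do not use them.
\begin{itemize}
\itemsep0.3em
\item $s(X^2)\le s(C_p(X))$ and $\hd(X^2)\le\hl(C_p(X))$.
\item $s(C_p(X)^2)=\sup_n s(X^n)$ and $\hl(C_p(X)^2)=\sup_n\hd(X^n)$.
\item If $X$ is zero-dimensional, the last two formulas also hold with $C_p(X)$ in place of its square.
\end{itemize}
Thus $X^2$ must be small, some higher power must be large, and $X$ cannot be zero-dimensional. In our examples the jump occurs at $X^3$.

An \emph{S-space} is a regular hereditarily separable space which is not Lindel\"of. Todor\v{c}evi\'c \cite{Tod83} proved that the nonexistence of S-spaces is consistent with $\ZFC$. The positive half of our independence result is the following.

\begin{theorem}[\cite{Arh96}]\label{thm:SA}
Suppose that there are no S-spaces. If $C_p(X)$ has countable spread, then $C_p(X)^\omega$ is hereditarily Lindel\"of.
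\end{theorem}

We use the usual test for the hereditary Lindel\"of number: if $\hl(Y)>\lambda$, then there are points $y_\xi\in Y$ and neighborhoods $U_\xi$ of $y_\xi$, for $\xi<\lambda^+$, such that $y_\eta\notin U_\xi$ whenever $\xi<\eta$. We also need two routine lemmas.

\begin{lemma}\label{lem:delta}
Let $\kappa$ be regular and uncountable. For each $\xi<\kappa$, let $a_\xi$ be a finite subset of $\kappa$ containing $\xi$. Then there are $I\subseteq\kappa$ of size $\kappa$ and $m<n<\omega$ such that, for all $\xi<\eta$ in $I$:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $|a_\xi|=n$, and $a_\xi(j)=a_\eta(j)$ for every $j<m$;
\item $a_\xi(n-1)<a_\eta(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the $\Delta$-system lemma, $\kappa$ of the sets have the same size $n$ and form a $\Delta$-system with some root $R$. Let $m=|R|$. For the corresponding indices $\xi\notin R$, the sets $a_\xi\setminus R$ are nonempty and pairwise disjoint, so fewer than $\kappa$ of them meet any given bounded subset of $\kappa$. We can therefore choose an increasing $\kappa$-sequence of indices such that each $a_\xi\setminus R$ lies above $R$ and above the sets chosen earlier.
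\end{proof}

In this situation we call $\{a_\xi(m),\dots,a_\xi(n-1)\}$ the \emph{tail} of $a_\xi$. The tails form a block sequence.

\begin{lemma}\label{lem:finite}
Let $Y$ carry the weakest topology that makes a family $\mathcal F$ of maps $Y\to\R^2$ continuous. Let $\mathcal U$ be a family of open sets covering a compact set $L\subseteq Y$. Then there are finite $\mathcal F_0\subseteq\mathcal F$ and $\mathcal U_0\subseteq\mathcal U$ with the following property: if $x\in L$, $y\in Y$ and $f(x)=f(y)$ for all $f\in\mathcal F_0$, then some member of $\mathcal U_0$ contains both $x$ and $y$.
\end{lemma}
\begin{proof}
Cover $L$ by finitely many basic open sets, each included in a member of $\mathcal U$. Let $\mathcal U_0$ consist of these members, and let $\mathcal F_0$ consist of the finitely many maps used to define the basic sets. If $x$ and $y$ are as in the statement, they belong to the same ones among these basic sets.
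\end{proof}

Given $h\in C(Y)$ and $\varepsilon>0$, we may take for $\mathcal U$ the preimages under $h$ of the open intervals of length $\varepsilon$. The conclusion then gives $|h(x)-h(y)|<\varepsilon$.

We now describe the permitted types. Let $\theta_0,\theta_1,\theta_2\in\T$ be the cube roots of unity, and let
\[
J_i=\{t\in\T\mid t\cdot\theta_i>1/2\}\qquad(i<3).
\]
These are pairwise disjoint open arcs, and each $\T\setminus J_i$ is a closed arc.

\begin{definition}
A \emph{fold} is a continuous map $\psi:\T\to\T$ whose range is disjoint from at least one of $J_0,J_1,J_2$.
\end{definition}

A composition of folds is a fold. So we can fix a countable set $\Psi$ of folds which is closed under composition and which contains, for each $i<3$, a uniformly dense subset of the space of continuous maps $\T\to\T\setminus J_i$. We write $0$ both for the origin of $\R^2$ and for the constant map with that value, and we let $\Psi_0=\Psi\cup\{0\}$. When composing, we use the convention $\psi(0)=0$. Thus a composition of a member of $\Psi_0$ with a member of $\Psi_0\cup\{\id\}$, in either order, belongs to $\Psi_0$.

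The next lemma says that a single real-valued function cannot tell the folds from the identity. It is the only place where we use that our functions take values in $\R$ rather than in $\R^2$.

\begin{lemma}\label{lem:fold}
Let $g:\T\to\R$ be continuous, let $\mu$ be a finite positive Borel measure on $\T$, and let $\varepsilon>0$. Then there is $\psi\in\Psi$ such that
\[
\int_\T|g\circ\psi-g|\,d\mu<\varepsilon.
\]
\end{lemma}
\begin{proof}
Choose a point where $g$ attains its minimum and a point where it attains its maximum. One of the three arcs, say $J_i$, contains neither point. Since $C=\T\setminus J_i$ is connected, we have $g[C]=g[\T]$.

Fix a homeomorphism $\pi:[0,1]\to C$. For $y\in g[\T]$, let $q(y)$ be the least $u\in[0,1]$ with $g(\pi(u))=y$. The function $q$ is Borel, because each set $\{y\mid q(y)\le u\}$ is the image of $[0,u]$ under $g\circ\pi$ and hence is compact. So $\sigma=\pi\circ q\circ g$ is a Borel map $\T\to C$ with $g\circ\sigma=g$.

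By Lusin's theorem, there is a closed set $D\subseteq\T$ on which $\sigma$ is continuous and such that $2\|g\|_\infty\,\mu(\T\setminus D)<\varepsilon$. Since $C$ is an arc, Tietze's theorem extends $\sigma\restriction D$ to a continuous map $\sigma':\T\to C$. Then $\int|g\circ\sigma'-g|\,d\mu<\varepsilon$, and any $\psi\in\Psi$ that is uniformly close enough to $\sigma'$ is as required.
\end{proof}

\begin{definition}
A \emph{system} on a cardinal $\kappa$ is a family $d$ of maps $d(\xi,\beta):\T\to\T\cup\{0\}$, for $\xi,\beta<\kappa$, such that
\[
d(\xi,\beta)\in\Psi_0\ \text{ if }\xi<\beta,\qquad d(\beta,\beta)=\id,\qquad d(\xi,\beta)=0\ \text{ if }\xi>\beta.
\]
The \emph{coordinates} of $d$ are the maps $r_\beta:\kappa\times\T\to\R^2$ given by
\[
r_\beta(\xi,t)=d(\xi,\beta)(t).
\]
\end{definition}

The coordinates separate the points of $\kappa\times\T$, since $r_\xi$ is 1-1 and nonzero on the circle $\{\xi\}\times\T$ and vanishes on all later circles. Moreover, the definition of a fold gives
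\begin{equation}\label{eq:avoid}
\xi=\beta\iff r_\beta(\xi,\theta_i)\cdot\theta_i>1/2\ \text{ for all }i<3.
\end{equation}

\begin{lemma}\label{lem:discrete}
Let $d$ be a system on $\kappa$. Let $Y$ be a space whose underlying set includes $\kappa\times\T$, and suppose that each coordinate of $d$ extends to a continuous map on $Y$. Then $C_p(Y)^2$ and $Y^3$ both have discrete subspaces of size $\kappa$.
\end{lemma}
\begin{proof}
Denote the extensions by $r_\beta$ as well. For fixed $\xi$, the right-hand side of \eqref{eq:avoid} defines an open subset of $C_p(Y)^2$ which contains $r_\xi$ and no other $r_\beta$. For fixed $\beta$, it defines an open subset of $Y^3$ which contains the triple $\langle(\xi,\theta_i)\mid i<3\rangle$ exactly when $\xi=\beta$.
\end{proof}

\section{A counterexample in $\ZFC$}\label{sec:zfc}

Theorem~\ref{thm:1} is the case $\lambda=\aleph_1$ of the next statement.

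\begin{theorem}\label{thm:1s}
Let $\lambda$ be the successor of an infinite regular cardinal. Then there is a space $X$ such that $\hl(C_p(X))\le\lambda$, while $C_p(X)^2$ and $X^3$ have discrete subspaces of size $\lambda^+$.
\end{theorem}

Throughout this section, $\lambda$ is as above and $\kappa=\lambda^+$. We need a system which, like an entangled set, realizes every permitted type inside every large family.

\begin{definition}
A system $d$ on $\kappa$ is \emph{entangled} if, for every block sequence $\langle a_\xi\mid\xi\in I\rangle$ of $\kappa$ many $n$-element subsets of $\kappa$ and every matrix $(\psi_{jl})_{j,l<n}$ with entries in $\Psi_0$, there are $\xi<\eta$ in $I$ such that
\[
d(a_\xi(j),a_\eta(l))=\psi_{jl}\quad\text{for all }j,l<n.
\]
\end{definition}

Shelah proved $\mathrm{Pr}_1(\chi^{++},\chi^{++},\chi^{++},\chi)$ for every infinite regular $\chi$. We use the following consequence.

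\begin{theorem}[\cite{She97}]\label{thm:shelah}
There is a map $c:[\kappa]^2\to\lambda$ such that, for every family of $\kappa$ pairwise disjoint finite subsets of $\kappa$ of the same positive size and every $\nu<\lambda$, there are distinct $a,b$ in the family with $c(\{\alpha,\beta\})=\nu$ for all $\alpha\in a$ and $\beta\in b$.
\end{theorem}

The passage from constant values to arbitrary matrices is also due to Shelah \cite[Chapter III]{She94}. We include the short argument.

\begin{lemma}\label{lem:entangled}
There is an entangled system on $\kappa$.
\end{lemma}
\begin{proof}
Let $c$ be as in Theorem~\ref{thm:shelah}, and choose distinct $p_\alpha\in{}^\lambda2$ for $\alpha<\kappa$. List as $\langle(F_\nu,G_\nu)\mid\nu<\lambda\rangle$ all pairs in which $F_\nu\subseteq\lambda$ is finite and $G_\nu$ is a map from ${}^{F_\nu}2\times{}^{F_\nu}2$ to $\Psi_0$. For $\alpha<\beta$, let
\[
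d(\alpha,\beta)=G_\nu(p_\alpha\restriction F_\nu,\ p_\beta\restriction F_\nu),\quad\text{where }\nu=c(\{\alpha,\beta\}).
\]

Consider a block sequence and a matrix as in the definition. For each $\xi\in I$ there is a finite $F\subseteq\lambda$ such that the restrictions $v_j=p_{a_\xi(j)}\restriction F$, for $j<n$, are distinct. There are only $\lambda$ possibilities for $F$ and the $v_j$, so we may assume that they do not depend on $\xi$. Choose $\nu$ with $F_\nu=F$ and $G_\nu(v_j,v_l)=\psi_{jl}$ for all $j,l<n$. Theorem~\ref{thm:shelah} gives $\xi<\eta$ such that $c$ has constant value $\nu$ between $a_\xi$ and $a_\eta$. These $\xi$ and $\eta$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1s}]
Fix an entangled system $d$ on $\kappa$. Give $X=\kappa\times\T$ the weakest topology that makes all the coordinates $r_\beta$ continuous. Then $X$ embeds into $(\R^2)^\kappa$, so it is Tychonoff, and each map $t\mapsto(\xi,t)$ is an embedding of $\T$. By Lemma~\ref{lem:discrete}, we only have to prove that $\hl(C_p(X))\le\lambda$.

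Suppose not. Then there are $h_\xi\in C(X)$, finite sets $F_\xi\subseteq X$ and rationals $\varepsilon_\xi>0$, for $\xi<\kappa$, such that for all $\xi<\eta$,
\begin{equation}\label{eq:sep1}
|h_\eta(x)-h_\xi(x)|\ge\varepsilon_\xi\quad\text{for some }x\in F_\xi.
\end{equation}
After passing to a subsequence, we may assume that all $\varepsilon_\xi$ have the same value $3\varepsilon$.

Choose finite sets $s_\xi\subseteq\kappa$ and $D_\xi\subseteq\T$ with $F_\xi\subseteq s_\xi\times D_\xi$. The set $s_\xi\times\T$ is compact. By Lemma~\ref{lem:finite}, there is a finite $a_\xi\subseteq\kappa$ including $s_\xi\cup\{\xi\}$ such that, for all $y\in s_\xi\times\T$ and $x\in X$,
\begin{equation}\label{eq:dep}
r_\gamma(x)=r_\gamma(y)\text{ for all }\gamma\in a_\xi\ \Longrightarrow\ |h_\xi(x)-h_\xi(y)|<\varepsilon.
\end{equation}
For $j<|a_\xi|$, define $g_{\xi,j}\in C(\T)$ by $g_{\xi,j}(t)=h_\xi(a_\xi(j),t)$. Lemma~\ref{lem:fold}, applied to the counting measure on $D_\xi$, yields $\psi_{\xi,j}\in\Psi$ with
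\begin{equation}\label{eq:fold1}
|g_{\xi,j}(\psi_{\xi,j}(t))-g_{\xi,j}(t)|<\varepsilon\quad\text{for all }t\in D_\xi.
\end{equation}

Let $I,m,n$ be given by Lemma~\ref{lem:delta}. Since $\Psi$ is countable and $C(\T)$ is separable in the supremum norm, we can shrink $I$ to a set of size $\kappa$ on which the following hold:
\begin{enumerate}[label=(\alph*)]
\itemsep0.3em
\item the set $\{j<n\mid a_\xi(j)\in s_\xi\}$ does not depend on $\xi$;
\item the maps $\psi_j=\psi_{\xi,j}$ and $e_{jl}=d(a_\xi(j),a_\xi(l))$, for $j,l<n$, do not depend on $\xi$;
\item $\|g_{\xi,j}-g_{\eta,j}\|_\infty<\varepsilon$ for all $\xi,\eta\in I$ and $j<n$.
\end{enumerate}
Each $e_{jl}\circ\psi_j$ belongs to $\Psi_0$, including when $j=l$. Applying entangledness to the tails, we find $\xi<\eta$ in $I$ such that
\begin{equation}\label{eq:type}
d(a_\xi(j),a_\eta(l))=e_{jl}\circ\psi_j\quad\text{whenever }m\le j,l<n.
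\end{equation}

Take any $x=(a_\xi(j),t)\in F_\xi$. We show that $|h_\eta(x)-h_\xi(x)|<3\varepsilon$, which contradicts \eqref{eq:sep1}. If $j<m$, then $a_\xi(j)=a_\eta(j)$, and the inequality follows from (c).

Suppose that $j\ge m$, and let $y=(a_\eta(j),\psi_j(t))$. By (a), we have $y\in s_\eta\times\T$. Let $\gamma=a_\eta(l)$ be any element of $a_\eta$. If $l<m$, then $\gamma$ lies below both $a_\xi(j)$ and $a_\eta(j)$, so $r_\gamma(x)=0=r_\gamma(y)$. If $l\ge m$, then \eqref{eq:type} and (b) give
\[
r_\gamma(x)=e_{jl}(\psi_j(t))=r_\gamma(y).
\]
Hence, by \eqref{eq:dep}, $h_\eta(x)$ is within $\varepsilon$ of $h_\eta(y)=g_{\eta,j}(\psi_j(t))$. By (c), this number is within $\varepsilon$ of $g_{\xi,j}(\psi_j(t))$. By \eqref{eq:fold1}, the latter is within $\varepsilon$ of $g_{\xi,j}(t)=h_\xi(x)$. The required inequality follows.
\end{proof}

\begin{question}
Does $\ZFC$ prove that there is a compact space $K$ with $\hl(C_p(K))<\hl(C_p(K)^2)$?
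\end{question}

\section{A compact counterexample}\label{sec:compact}

For a compact space $K$, let $\tau_K$ be the topology on $C(K)$ generated by the seminorms $f\mapsto\int|f|\,d\mu$, where $\mu$ ranges over the Radon probability measures on $K$. A finite sum of such seminorms is a multiple of a single one, so their balls form a base. By the Riesz representation theorem, $\tau_K$ is finer than the weak topology, which in turn is finer than the pointwise topology. Therefore Theorem~\ref{thm:2} follows from Lemma~\ref{lem:discrete} and the next result.

\begin{theorem}\label{thm:2s}
Under $\CH$, there are a system $d$ on $\omega_1$ and a compact Hausdorff topology on $K=(\omega_1\times\T)\cup\{\infty\}$ such that:
\begin{enumerate}[label={\upshape(\arabic*)}]
\itemsep0.3em
\item the coordinates of $d$, extended by $r_\beta(\infty)=0$, are continuous;
\item $(C(K),\tau_K)$ is hereditarily Lindel\"of.
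\end{enumerate}
\end{theorem}

Fix distinct $p_\alpha\in{}^\omega2$ for $\alpha<\omega_1$. For $\xi\ne\beta$, let $\Delta(\xi,\beta)$ be the least $k$ with $p_\xi(k)\neq p_\beta(k)$, and let $\Delta(\beta,\beta)=\omega$. Put
\[
B(\beta,k)=\{\xi<\omega_1\mid\Delta(\xi,\beta)\ge k\}.
\]
Compactness will come from the following property.

\begin{definition}
A system $d$ on $\omega_1$ is \emph{coherent} if, for every $\beta<\omega_1$ and $k<\omega$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\itemsep0.3em
\item $d(\xi,\beta)=0$ for all $\xi$ with $\Delta(\xi,\beta)=k$;
\item there are $\alpha<\beta$ and $\psi\in\Psi$ such that $d(\xi,\beta)=\psi\circ d(\xi,\alpha)$ for all $\xi$ with $\Delta(\xi,\beta)=k$.
\end{enumerate}
\end{definition}

As in the definition of an entangled set of reals, it now suffices to prescribe types between corresponding entries of two tuples.

\begin{lemma}\label{lem:diag}
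Under $\CH$, there is a coherent system $d$ on $\omega_1$ with the following property. For every uncountable family $A$ of pairwise disjoint $n$-element subsets of $\omega_1$, where $n>0$, all $\psi_0,\dots,\psi_{n-1}\in\Psi$ and every $k<\omega$, there are $a<b$ in $A$ such that
\[
\Delta(a(j),b(j))\ge k\quad\text{and}\quad d(a(j),b(j))=\psi_j\qquad\text{for all }j<n.
\]
\end{lemma}
\begin{proof}
By $\CH$, there is a list $\langle S_\nu\mid\nu<\omega_1\rangle$ of all countable families of finite subsets of $\omega_1$ whose members have a common size. Allowing $S_\nu=\emptyset$ repeatedly, we can arrange that every member of $S_\nu$ is a subset of $\nu$.

We define $d(\cdot,\beta)$ by recursion on $\beta$. At stage $\beta$, let $\mathcal S_\beta$ be the least collection that contains $S_\nu$ for all $\nu\le\beta$ and is closed under the operations
\begin{align*}
S&\longmapsto\{a\in S\mid p_{a(j)}\text{ extends }v\}&&(v\in{}^{<\omega}2),\\
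S&\longmapsto\{a\in S\mid d(a(j),\gamma)=\psi\}&&(\gamma<\beta,\ \psi\in\Psi).
\end{align*}
Here and below, $j$ is less than the size of the members of $S$. The collections $\mathcal S_\beta$ are countable and increase with $\beta$. If $a\in S\in\mathcal S_\beta$, then $a\subseteq\beta$.

A \emph{task} at stage $\beta$ is a triple $(S,j,\psi)$ such that $S\in\mathcal S_\beta$, $\psi\in\Psi$, and $\{\Delta(a(j),\beta)\mid a\in S\}$ is unbounded in $\omega$. There are countably many tasks. Going through them in turn, we choose for each task $(S,j,\psi)$ some $a\in S$, in such a way that the numbers $k=\Delta(a(j),\beta)$ are different for different tasks. We then let
\[
d(\xi,\beta)=\psi\circ d(\xi,a(j))\quad\text{for all $\xi$ with }\Delta(\xi,\beta)=k.
\]
We let $d(\beta,\beta)=\id$, and $d(\xi,\beta)=0$ for all remaining $\xi$. By induction, $d(\xi,\beta)\in\Psi_0$ for $\xi\ne\beta$, and $d(\xi,\beta)=0$ for $\xi>\beta$. So $d$ is a coherent system. Note that the set $a$ chosen for the task $(S,j,\psi)$ satisfies $d(a(j),\beta)=\psi$.

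Let $S$ be a family of $n$-element sets and let $|b|=n$. We say that $S$ \emph{approaches} $b$ if for every $k$ there is $a\in S$ with $\Delta(a(l),b(l))\ge k$ for all $l<n$.

\begin{claim}\label{claim:step}
Let $j<n$ and $\psi\in\Psi$. If $S\in\mathcal S_{b(j)}$ approaches $b$, then so does
\[
S'=\{a\in S\mid d(a(j),b(j))=\psi\}.
\]
Moreover, $S'\in\mathcal S_\gamma$ for all $\gamma>b(j)$.
\end{claim}
\begin{proof}
Fix $k$, and let $S^k$ be the set of all $a\in S$ with $\Delta(a(l),b(l))\ge k$ for every $l<n$. Applying the first operation $n$ times, we see that $S^k\in\mathcal S_{b(j)}$. Since $S^k$ still approaches $b$, the triple $(S^k,j,\psi)$ is a task at stage $b(j)$. The set chosen for it belongs to $S^k\cap S'$. As $k$ was arbitrary, $S'$ approaches $b$. The last assertion follows from closure under the second operation.
\end{proof}

Now let $A$, $\psi_0,\dots,\psi_{n-1}$ and $k$ be given. The space $({}^\omega2)^n$ is second countable, so some countable $S\subseteq A$ approaches every member of $A$. Let $S=S_\nu$. As $A$ is uncountable and its members are disjoint, there is $b\in A$ with $b(0)\ge\nu$. Then $S\in\mathcal S_{b(0)}$, and $a<b$ for all $a\in S$. Applying Claim~\ref{claim:step} successively for $j=0,\dots,n-1$, we conclude that
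\[
\{a\in S\mid d(a(j),b(j))=\psi_j\text{ for all }j<n\}
\]
approaches $b$. In particular, this family contains a set $a$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2s}]
Let $d$ be given by Lemma~\ref{lem:diag}, and let $X=\omega_1\times\T$. For $\beta<\omega_1$ and $k<\omega$, let $r_{\beta,k}:K\to\T\cup\{0\}$ agree with $r_\beta$ on $B(\beta,k)\times\T$ and vanish elsewhere. Thus $r_{\beta,0}=r_\beta$. Give $K$ the weakest topology that makes all the $r_{\beta,k}$ continuous. These maps separate the points of $K$, so $K$ is Tychonoff, and (1) holds. As before, each map $t\mapsto(\beta,t)$ is an embedding of $\T$.

The sets
\[
V(\beta,k)=\{x\in K\mid r_{\beta,k}(x)\ne0\}
\]
are clopen, decrease with $k$, and include the circle $\{\beta\}\times\T$. Each of them is included in $(\beta+1)\times\T$. For $x\in V(\beta,0)$, let
\[
\rho_\beta(x)=(\beta,r_\beta(x)).
\]

\begin{claim}\label{claim:coh}
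For all $\beta,\gamma<\omega_1$ and $l<\omega$, there is $k$ such that $r_{\gamma,l}(x)=r_{\gamma,l}(\rho_\beta(x))$ for all $x\in V(\beta,k)$.
\end{claim}
\begin{proof}
If $x\in V(\beta,k)$, then both $x$ and $\rho_\beta(x)$ lie in $B(\beta,k)\times\T$. For $k\ge l$, the set $B(\beta,k)$ is either included in $B(\gamma,l)$ or disjoint from it. So it is enough to treat $l=0$.

We fix $\beta$ and argue by induction on $\gamma$. The case $\gamma=\beta$ is immediate. Otherwise, let $e=\Delta(\beta,\gamma)$. Every $\xi\in B(\beta,e+1)$ satisfies $\Delta(\xi,\gamma)=e$. By coherence, on $B(\beta,e+1)\times\T$ the map $r_\gamma$ either vanishes or equals $\psi\circ r_\alpha$ for some $\alpha<\gamma$ and $\psi\in\Psi$. In the first case, $k=e+1$ works. In the second, any $k>e$ that works for $\alpha$ also works for $\gamma$.
\end{proof}

Combining Claim~\ref{claim:coh} with Lemma~\ref{lem:finite}, we obtain:
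\begin{itemize}
\item[$(*)$] If $\mathcal U$ is a family of open sets covering $\{\beta\}\times\T$, then there are $k<\omega$ and a finite $\mathcal U_0\subseteq\mathcal U$ such that, for every $x\in V(\beta,k)$, some member of $\mathcal U_0$ contains both $x$ and $\rho_\beta(x)$.
\end{itemize}

\begin{claim}
$K$ is compact.
\end{claim}
\begin{proof}
We first show by induction that each $V(\beta,0)$ is compact. Given an open cover, $(*)$ provides finitely many of its members that cover some $V(\beta,k)$. A point $(\xi,t)$ of the closed set $V(\beta,0)\setminus V(\beta,k)$ satisfies $\Delta(\xi,\beta)<k$ and $r_\beta(\xi,t)\ne0$. By coherence, this closed set is therefore included in a union of at most $k$ sets $V(\alpha,0)$ with $\alpha<\beta$. So it is compact, and the cover has a finite subcover.

Finally, every neighborhood of $\infty$ contains all the points at which some finitely many maps $r_{\beta,k}$ vanish. Its complement is thus included in a finite union of sets $V(\beta,0)$.
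\end{proof}

\begin{claim}\label{claim:measure}
For every Radon probability measure $\mu$ on $K$ and every $\varepsilon>0$, there is a finite $a\subseteq\omega_1$ with $\mu(X\setminus(a\times\T))<\varepsilon$.
\end{claim}
\begin{proof}
By inner regularity, there is a compact $L\subseteq X$ with $\mu(X\setminus L)<\varepsilon$. It is covered by finitely many sets $V(\beta,0)$, hence by countably many circles. The claim follows by countable additivity.
\end{proof}

It remains to prove (2). If it fails, there are $h_\xi\in C(K)$, Radon probability measures $\mu_\xi$ and rationals $\varepsilon_\xi>0$, for $\xi<\omega_1$, such that
\begin{equation}\label{eq:sep2}
\int|h_\eta-h_\xi|\,d\mu_\xi\ge\varepsilon_\xi\quad\text{whenever }\xi<\eta.
\end{equation}
After passing to a subsequence and multiplying by a constant, we may assume that $\|h_\xi\|_\infty\le1$ and $\varepsilon_\xi=6\varepsilon$ for all $\xi$.

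By Claim~\ref{claim:measure}, choose a finite $a_\xi\subseteq\omega_1$ containing $\xi$ such that
\begin{equation}\label{eq:small}
\mu_\xi(X\setminus(a_\xi\times\T))<\varepsilon.
\end{equation}
By $(*)$, choose $k_\xi$ such that
\begin{equation}\label{eq:retr}
|h_\xi(x)-h_\xi(\rho_\beta(x))|<\varepsilon\quad\text{for all }\beta\in a_\xi\text{ and }x\in V(\beta,k_\xi).
\end{equation}
For $j<|a_\xi|$, let $g_{\xi,j}(t)=h_\xi(a_\xi(j),t)$, and let $\mu_{\xi,j}$ be the restriction of $\mu_\xi$ to $\{a_\xi(j)\}\times\T$, regarded as a measure on $\T$. By Lemma~\ref{lem:fold}, there are $\psi_{\xi,j}\in\Psi$ such that
\begin{equation}\label{eq:fold2}
\sum_{j<|a_\xi|}\int_\T|g_{\xi,j}\circ\psi_{\xi,j}-g_{\xi,j}|\,d\mu_{\xi,j}<\varepsilon.
\end{equation}

Let $I,m,n$ be given by Lemma~\ref{lem:delta}. Shrinking $I$ to an uncountable subset, we may assume that $k=k_\xi$ and $\psi_j=\psi_{\xi,j}$ do not depend on $\xi\in I$, and that
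\begin{equation}\label{eq:close}
\|g_{\xi,j}-g_{\eta,j}\|_\infty<\varepsilon\quad\text{and}\quad|h_\xi(\infty)-h_\eta(\infty)|<\varepsilon
\end{equation}
for all $\xi,\eta\in I$ and $j<n$. Applying Lemma~\ref{lem:diag} to the tails, we find $\xi<\eta$ in $I$ such that
\[
\Delta(a_\xi(j),a_\eta(j))\ge k\quad\text{and}\quad d(a_\xi(j),a_\eta(j))=\psi_j\qquad(m\le j<n).
\]

We now estimate $|h_\eta-h_\xi|$. By \eqref{eq:close}, it is less than $\varepsilon$ at $\infty$ and on the circles $\{a_\xi(j)\}\times\T$ with $j<m$. Next, let $x=(a_\xi(j),t)$ with $m\le j<n$, and put $\beta=a_\eta(j)$. Then $x\in V(\beta,k)$ and $\rho_\beta(x)=(\beta,\psi_j(t))$. By \eqref{eq:retr}, $h_\eta(x)$ is within $\varepsilon$ of $g_{\eta,j}(\psi_j(t))$. Together with \eqref{eq:close}, this gives
\[
|h_\eta(x)-h_\xi(x)|\le2\varepsilon+|g_{\xi,j}(\psi_j(t))-g_{\xi,j}(t)|.
\]
On the rest of $K$ we use the bound $|h_\eta-h_\xi|\le2$. By \eqref{eq:fold2} and \eqref{eq:small},
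\[
\int|h_\eta-h_\xi|\,d\mu_\xi\le2\varepsilon+\varepsilon+2\varepsilon<6\varepsilon,
\]
which contradicts \eqref{eq:sep2}.
\end{proof}

\begin{corollary}
Questions {\upshape(1)} and {\upshape(2)} of the introduction are independent of $\ZFC$, and so are their restrictions to compact spaces.
\end{corollary}
\begin{proof}
A hereditarily Lindel\"of space has countable spread. Hence both answers are positive when there are no S-spaces, by Theorem~\ref{thm:SA}, and both are negative under $\CH$, by Theorem~\ref{thm:2}.
\end{proof}

\begin{corollary}
Under $\CH$, there is a compact space $K$ such that $C_p(K)$ is perfectly normal and $C_p(K)^2$ is not.
\end{corollary}
\begin{proof}
Take $K$ from Theorem~\ref{thm:2}. Then $C_p(K)$ is perfectly normal, being regular and hereditarily Lindel\"of. Suppose that $C_p(K)^2=C_p(K\oplus K)$ is perfectly normal. An uncountable discrete subspace is open in its closure, so it is $F_\sigma$, and therefore it has an uncountable closed subset. This contradicts Reznichenko's theorem that a normal space of the form $C_p(Y)$ has no uncountable closed discrete subset (see \cite[\S I.5]{Arh92}).
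\end{proof}

\begin{question}
Does the existence of an S-space imply that some $C_p(X)$ is hereditarily Lindel\"of while its square is not?
\end{question}

\section{The weak topology}\label{sec:banach}

The prohibition expressed by \eqref{eq:avoid} can be detected by a single linear functional on the square. This yields our last theorem.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $K$ and $d$ be as in Theorem~\ref{thm:2s}, and let $E=C(K)$. The weak topology of $E$ is coarser than $\tau_K$, so it is hereditarily Lindel\"of.

Identify $E\oplus E$ with $C(K,\R^2)$. For $\xi<\omega_1$, consider the bounded functional
\[
\Lambda_\xi(u)=\sum_{i<3}u(\xi,\theta_i)\cdot\theta_i.
\]
We have $\Lambda_\xi(r_\xi)=3$. If $\beta\ne\xi$, then each summand of $\Lambda_\xi(r_\beta)$ is at most $1$, and by \eqref{eq:avoid} one of them is at most $1/2$. Thus $\Lambda_\xi(r_\beta)\le5/2$. It follows that $\langle r_\beta\mid\beta<\omega_1\rangle$ is an $\omega_1$-polyhedron.

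For the last assertion, let $\nu_\xi$ be the average of the three point masses at $(\xi,\theta_i)$, $i<3$, and define $f_{\beta,i}\in E$ by
\[
f_{\beta,i}(x)=\max\{r_\beta(x)\cdot\theta_i-1/2,\ 0\}.
\]
The weak$^*$ open set $\{\nu\in E^*\mid\nu(f_{\beta,i})>0\text{ for all }i<3\}$ contains $\nu_\beta$. If $\xi\ne\beta$, then the range of $d(\xi,\beta)$ misses some $J_i$, so $f_{\beta,i}$ vanishes on $\{\xi\}\times\T$ and $\nu_\xi(f_{\beta,i})=0$. Hence $\{\nu_\xi\mid\xi<\omega_1\}$ is an uncountable weak$^*$ discrete subset of the unit ball.
\end{proof}

The space $E$ has no uncountable weakly discrete subset, and so it contains no $\omega_1$-polyhedron. Thus, under $\CH$, neither the absence of $\omega_1$-polyhedra nor weak hereditary Lindel\"ofness is preserved by squares of Banach spaces. The functionals $\Lambda_\xi$ are not biorthogonal to the vectors $r_\beta$, and we do not know the answer to the following.

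\begin{question}
Can a Banach space without uncountable biorthogonal systems have a square that contains one?
\end{question}

\begin{thebibliography}{GJMMP03}

\bibitem[Arh90]{Arh90} A.~V. Arhangel'skii, \emph{Problems in $C_p$-theory}, in: Open Problems in Topology (J.~van Mill and G.~M. Reed, eds.), North-Holland, 1990, 601--615.

\bibitem[Arh92]{Arh92} A.~V. Arhangel'skii, \emph{Topological Function Spaces}, Kluwer, 1992.

\bibitem[Arh96]{Arh96} A.~V. Arhangel'skii, \emph{On Lindel\"of property and spread in $C_p$-theory}, Topology Appl. 74 (1996), 83--90.

\bibitem[AS81]{AS81} U.~Avraham and S.~Shelah, \emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic}, Israel J. Math. 38 (1981), 161--176.

\bibitem[BK11]{BK11} C.~Brech and P.~Koszmider, \emph{On biorthogonal systems whose functionals are finitely supported}, Fund. Math. 213 (2011), 43--66.

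\bibitem[CLN25]{CLN25} R.~Carroy, M.~Levine and L.~Notaro, \emph{Some questions on entangled linear orders}, arXiv preprint, 2025.

\bibitem[GJMMP03]{GJMMP03} A.~S. Granero, M.~Jim\'enez, A.~Montesinos, J.~P. Moreno and A.~Plichko, \emph{On the Kunen--Shelah properties in Banach spaces}, Studia Math. 157 (2003), 97--120.

\bibitem[JKR76]{JKR76} I.~Juh\'asz, K.~Kunen and M.~E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. 28 (1976), 998--1005.

\bibitem[Neg84]{Neg84} S.~Negrepontis, \emph{Banach spaces and topology}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 1045--1142.

\bibitem[Rez26]{Rez26} E.~Reznichenko, \emph{Hereditarily Lindel\"of and hereditarily separable subspaces of function spaces}, arXiv:2611.04911, 2026.

\bibitem[She94]{She94} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem[She97]{She97} S.~Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.}, Ann. Pure Appl. Logic 84 (1997), 153--174.

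\bibitem[Tka14]{Tka14} V.~V. Tkachuk, \emph{A $C_p$-Theory Problem Book: Special Features of Function Spaces}, Springer, 2014.

\bibitem[Tod83]{Tod83} S.~Todor\v{c}evi\'c, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. 280 (1983), 703--720.

\bibitem[Tod85]{Tod85} S.~Todor\v{c}evi\'c, \emph{Remarks on chain conditions in products}, Compositio Math. 55 (1985), 295--302.

\bibitem[Tod89]{Tod89} S.~Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[Vel81]{Vel81} N.~V. Velichko, \emph{Weak topology of spaces of continuous functions}, Mat. Zametki 30 (1981), 703--712.

\bibitem[Zen80]{Zen80} P.~Zenor, \emph{Hereditary $\mathfrak m$-separability and the hereditary $\mathfrak m$-Lindel\"of property in product spaces and function spaces}, Fund. Math. 106 (1980), 175--180.

\end{thebibliography}

\end{document}
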